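\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\nabla\times}
\renewcommand{\div}{\nabla\cdot}
\newcommand{\Hc}{H({\rm curl},\Omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal Stability Exponents for Magneto-Acousto-Electric Tomography\\
with Magnetic Field Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
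In magneto-acousto-electric tomography (MAET) with a measuring coil, the conductivity is recovered from one internal current density, which may have zeros. Qiu and Zheng proved interior H\"older stability in $L^\infty$ with exponent $1/(2M+6)$, where $M$ is the vanishing order of the magnetic field of the coil. Under the same hypotheses, we obtain the exponent $2/(2M+5)$ and show that it is optimal for every $M$. For $M=0$, which covers a circular coil facing the object, we determine the optimal exponent in every $L^q$ with $1<q\le\infty$. In $L^1$ the stability is then Lipschitz up to a logarithmic factor, with no smallness condition or nonzero constraint on the current. A smooth counterexample shows that a logarithmic loss is unavoidable.
\end{abstract}

\section{Introduction}

The electrical conductivity of tissue carries diagnostic information, but it is hard to image at high resolution by electrical means alone. Magneto-acousto-electric tomography (MAET) gains resolution from ultrasound. An acoustic wave moves the tissue in a static magnetic field, and the resulting currents are detected by electrodes \cite{Kunyansky} or by coils \cite{Zengin}. As in other hybrid modalities \cite{AC}, one first recovers an internal field and then recovers the coefficient from it. The second step degenerates where the internal field vanishes.

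For coil measurements, the model and its stability theory are due to Qiu and Zheng \cite{QZ}. They reduce the problem to the recovery of the conductivity from one adjoint current $J$, and prove an $L^1$ estimate with weight $|J|^2$. Weighted interpolation, as in \cite{Alessandrini,CT}, then gives their main result \cite[Theorem 4.7]{QZ}: an error $\delta$ in $J$, measured in $\Hc$, causes a uniform error of at most $C\delta^{1/(2M+6)}$ in the conductivity on an interior compact set $K$. Here $M$ is the largest vanishing order on $K$ of the magnetic field of the coil. They also prove Lipschitz stability in $L^1$ on a region of interest, under a smallness condition. We know of no stronger estimates for this problem.

Closely related results concern magnetoacoustic tomography with magnetic induction, where the inducing field is constant. Qiu and Santosa \cite{QS} prove Lipschitz stability in $L^2$ when the two conductivities agree near the boundary and one of them varies slowly. For the scalar diffusion equation, Richter \cite{Richter} uses the positivity of $\Delta u$ to compensate for zeros of $\nabla u$. Bonito et al.\ \cite{Bonito} obtain H\"older estimates for that equation and raise the question of the best exponents.

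In this work we find the best exponents for MAET. We improve $1/(2M+6)$ to $2/(2M+5)$ without further hypotheses (Theorem \ref{thm:main}), and we show that no larger exponent is possible (Theorem \ref{thm:point}). When $M=0$, the optimal exponent in $L^q(K)$ is
\begin{equation}\label{eq:alpha}
\alpha_q=\begin{cases}
\dfrac12+\dfrac1{2q}, & 1<q\le 7,\\[3mm]
\dfrac25+\dfrac6{5q}, & 7\le q\le\infty,
\end{cases}
\end{equation}
and the $L^1(K)$ error is $O(\delta\log^2(1/\delta))$ (Theorem \ref{thm:Lq}). It is natural to ask whether the smallness condition in the Lipschitz estimate of \cite{QZ} can simply be dropped. It cannot: the $L^1$ error can be as large as $c\,\delta\log(1/\delta)$, even for a circular coil, a smooth domain and smooth conductivities (Theorem \ref{thm:sheet}). Our estimates do not use boundary values of the conductivity. They hold up to every smooth part of the boundary that the field of the coil crosses transversally.

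We start from the weighted estimate of \cite{QZ}, but use the differential equation in place of interpolation. Where $J$ is large, an error in the conductivity must spread in the two directions orthogonal to $J$. We detect this with a singular multiplier modeled on the monotonicity formula for minimal surfaces \cite{Simon}. Where $J$ is small, we combine truncation at level sets with the transport structure used in \cite{Richter,QS}. Near zeros of the field of the coil, we use a gradient multiplier and the \L ojasiewicz inequality.

Section \ref{sec:model} recalls the model and collects the basic identities. Section \ref{sec:stab} proves the stability estimates, and Section \ref{sec:opt} proves their optimality. Section \ref{sec:con} records what remains open.

\section{Mathematical model}\label{sec:model}

We work in the setting of \cite{QZ}. The object occupies a bounded, simply connected domain $\Omega\subset\R^3$ whose boundary is connected and Lipschitz, with outer normal $\nu$. The coil $L$ is an oriented simple closed $C^1$ curve disjoint from $\overline\Omega$. With a constant permeability $\mu>0$, it determines the fields
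\begin{equation}\label{eq:CG}
C_L(x)=-\frac{\mu}{4\pi}\oint_L\frac{d\ell_y}{|y-x|},\qquad
G_L(x)=\curl C_L(x)=-\frac{\mu}{4\pi}\oint_L\frac{(y-x)\times d\ell_y}{|y-x|^3}.
\end{equation}
For $0<\lambda<1<\Lambda$, the admissible conductivities form the set
\[
\Sigma(\lambda,\Lambda)=\{\sigma\in W^{1,\infty}(\Omega):\lambda\le\sigma\le\lambda^{-1},\ \|\sigma\|_{W^{1,\infty}(\Omega)}\le\Lambda\}.
\]
For such $\sigma$, the adjoint problem
\begin{equation}\label{eq:E}
\curl E_\sigma=G_L,\quad \div(\sigma E_\sigma)=0\quad\text{in }\Omega,\qquad
\sigma E_\sigma\cdot\nu=0\quad\text{on }\partial\Omega
\end{equation}
has a unique $L^2$ solution. It has the form $E_\sigma=C_L-\nabla w$ with $w\in H^1(\Omega)$, and $\|E_\sigma\|_{L^2(\Omega)}\le C(\lambda)\|C_L\|_{L^2(\Omega)}$. The acoustic step of MAET yields the adjoint current ${\cal F}_L(\sigma)=\sigma E_\sigma$, from which $\sigma$ is to be recovered.

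\subsection{Notations}

We write $\|J\|_{\Hc}=\|J\|_{L^2(\Omega)}+\|\curl J\|_{L^2(\Omega)}$. Given $\sigma_1,\sigma_2\in\Sigma(\lambda,\Lambda)$, we set $J_i={\cal F}_L(\sigma_i)$ and
\begin{equation}\label{eq:not}
\delta=\|J_1-J_2\|_{\Hc},\quad h=\Big|1-\frac{\sigma_1}{\sigma_2}\Big|,\quad
E=E_{\sigma_1},\quad G=G_L,\quad F=\curl(hE).
\end{equation}
Positive constants $c,C$ may change from line to line. They may depend on $\lambda,\Lambda,\Omega,L$ and the compact set under consideration, but not on $\sigma_1,\sigma_2$. The function $h$ is comparable to $|\sigma_1-\sigma_2|$, and $\|h\|_{W^{1,\infty}(\Omega)}\le C$. Since $\curl J_i=\nabla\sigma_i\times E_{\sigma_i}+\sigma_iG$, we always have $\delta\le C$. We assume $\delta>0$, since otherwise $\sigma_1=\sigma_2$ by \cite[Theorem 4.7]{QZ}.

\subsection{Preliminaries on the field of the coil}

In the connected set $\R^3\setminus L$, the field $G$ is analytic, divergence-free and curl-free. It is not identically zero \cite[Lemma 4.4]{QZ}. Its vanishing order $\min\{|\beta|:\partial^\beta G(x)\ne0\}$ is therefore finite and upper semicontinuous in $x$. For a compact set $K\subset\overline\Omega$, let $M(K)$ be the maximum of this order over $K$. Then
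\begin{equation}\label{eq:lowG}
\int_{B(x,r)}|G|^2\ge c\,r^{2M(K)+3},\qquad x\in K,\quad 0<r\le c.
\end{equation}
Indeed, with $M=M(K)$, Taylor's formula gives $G(x+ry)=P(y)+O(r^{M+1})$ for $|y|\le1$, where $P$ is a polynomial of degree at most $M$. By compactness of $K$, some coefficient of $P$ has size at least $cr^M$, so $\|P\|_{L^2(B(0,1))}\ge cr^M$.

\begin{example}\label{ex:star}
Suppose that $L$ bounds a planar region that is star-shaped about a point $y_0$. By \eqref{eq:CG},
\[
(x-y_0)\cdot G(x)=-\frac{\mu}{4\pi}\oint_L\frac{(x-y_0)\cdot((y-y_0)\times d\ell_y)}{|y-x|^3}.
\]
For $x$ outside the plane of $L$, the integrand has one sign and is not identically zero. Hence $M(K)=0$ whenever $K$ does not meet this plane. This includes circular coils.
\end{example}

\subsection{Preliminaries on the difference of two conductivities}

We use the following consequence of \cite[Theorem 3.17]{ABDG}, as stated in \cite{QZ}.

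\begin{lemma}\label{lem:pot}
If $J\in L^2(\Omega)$, $\div J=0$ in $\Omega$ and $J\cdot\nu=0$ on $\partial\Omega$, then $J=\curl A$ for some $A\in\Hc$ with $A\times\nu=0$ on $\partial\Omega$ and $\|A\|_{L^2(\Omega)}\le C\|J\|_{L^2(\Omega)}$.
\end{lemma}

The weighted estimate in the next statement is \cite[Proposition 4.1]{QZ}. We include its short proof.

\begin{proposition}\label{prop:basic}
With the notation \eqref{eq:not},
\begin{equation}\label{eq:basic}
c\delta\le\|F\|_{L^2(\Omega)}\le C\delta,\qquad \int_\Omega h|E|^2\le C\delta.
\end{equation}
\end{proposition}
\begin{proof}
Let $h_0=1-\sigma_1/\sigma_2$ and $J=J_2-J_1$. Since $h_0E=E_{\sigma_1}-E_{\sigma_2}+J/\sigma_2$, the field $F_0=\curl(h_0E)$ equals $\curl(J/\sigma_2)$. We have $F=\sgn(h_0)F_0$, and $F_0=0$ a.e.\ on $\{h_0=0\}$. Thus $|F|=|F_0|$ a.e., and $\|F\|_{L^2}\le C\delta$.

Testing $F_0$ with the potential of $J$ from Lemma \ref{lem:pot} gives $\int_\Omega|J|^2/\sigma_2\le C\|F\|_{L^2}\|J\|_{L^2}$. Together with $\curl J=\sigma_2F_0+\nabla\log\sigma_2\times J$, this yields $\delta\le C\|F\|_{L^2}$. Finally, testing $F$ with the potential $A$ of $J_1$ gives $\int_\Omega h\sigma_1|E|^2=\int_\Omega F\cdot A\le C\delta$.
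\end{proof}

For a Lipschitz function $v\ge0$ and numbers $t>0$, $q>1$, the chain rule and $\curl E=G$ give
\begin{align}
\curl\big((v-t)_+E\big)&=\mathbf 1_{\{v>t\}}\big(\curl(vE)-tG\big),\label{eq:trunc}\\
\curl(v^qE)&=qv^{q-1}\curl(vE)-(q-1)v^qG.\label{eq:power}
\end{align}
The terms containing $G$ remain useful at the zeros of $E$.

\section{Stability without a nonzero constraint}\label{sec:stab}

\subsection{Local estimates}

In this subsection we use only the following properties of $h$ and $E$, and constants depend on $C_0$ and $R_0$. We write $B_j=B(x_0,jR_0)$.

\begin{assumption}\label{as:loc}
In $B_4$, the function $h\ge0$ and the fields $E$, $G=\curl E$, $F=\curl(hE)$ satisfy
\[
\|h\|_{W^{1,\infty}}+\|E\|_{C^{0,1/2}}+\|G\|_{L^\infty}\le C_0,\qquad
\|F\|_{L^2}+\int_{B_4}h|E|^2\le C_0\delta,
\]
where $0<\delta\le C_0$.
\end{assumption}

\begin{lemma}\label{lem:E}
Under Assumption \ref{as:loc}, $h|E|^4\le C\delta^{1/2}$ in $B_3$.
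\end{lemma}
\begin{proof}
Take a point of $B_3$ where $h|E|\ne0$ as the origin, and write $E(0)=\varepsilon e$ with $\varepsilon>0$, $|e|=1$. Let $R=c\varepsilon^2$, with $c$ so small that $R\le1$, $B(0,2R)\subset B_4$ and
\begin{equation}\label{eq:freeze}
|E(y)-\varepsilon e|\le\frac{\varepsilon}{20}\sqrt{s/R},\qquad s=|y|\le2R.
\end{equation}
Let $r=c\,h(0)R$, with $c$ so small that $r\le R$ and $h\ge h(0)/2$ in $B(0,r)$. Define
\[
X(y)=\phi(|y|)\,e\times y,\qquad
\phi(s)=\begin{cases} r^{-2}\exp\sqrt{r/R}, & s\le r,\\ s^{-2}\exp\sqrt{s/R}, & r\le s\le2R.\end{cases}
\]
Then $-2\phi\le s\phi'\le0$, and
\[
\curl X=2\phi\,e+s\phi'\Big(e-\frac{(e\cdot y)y}{s^2}\Big).
\]
Hence $|\curl X|\le4\phi$ and $e\cdot\curl X\ge2\phi+s\phi'$. The last expression equals $2\phi$ for $s<r$ and $\frac12\sqrt{s/R}\,\phi$ for $s>r$. By \eqref{eq:freeze},
\[
E\cdot\curl X\ge\varepsilon r^{-2}\ \text{ in }B(0,r),\qquad E\cdot\curl X\ge0\ \text{ in }B(0,2R).
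\]
Also $|X|\le C/s$, so $\|X\|_{L^2(B(0,2R))}\le C$.

Choose $\chi\in C_c^\infty(B(0,2R))$ with $0\le\chi\le1$, $\chi=1$ in $B(0,R)$ and $|\nabla\chi|\le2/R$. Test $F=\curl(hE)$ with $\chi X$. Since $|E|\ge\varepsilon/2$ in $B(0,2R)$, we obtain
\[
\frac{\varepsilon}{r^2}\int_{B(0,r)}h
\le\int\chi F\cdot X-\int hE\cdot(\nabla\chi\times X)
\le C\delta+\frac{C}{R^2\varepsilon}\int_{B_4}h|E|^2\le C\varepsilon^{-5}\delta.
\]
The left-hand side is at least $c\varepsilon rh(0)\ge c\varepsilon^3h(0)^2$. Thus $h(0)^2\varepsilon^8\le C\delta$.
\end{proof}

Consequently $E$ is small wherever $h$ is much larger than $\delta^{1/2}$. This allows us to absorb the error terms produced by a cut-off function.

\begin{lemma}\label{lem:G}
Let Assumption \ref{as:loc} hold. Suppose that $G\cdot e\ge\gamma>0$ in a ball $B(x,R)\subset B_3$, where $e$ is a constant unit vector. Then $h(x)\le C(\gamma R)^{-4}\delta^{2/5}$.
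\end{lemma}
\begin{proof}
Let $\chi(y)=(1-|y-x|/R)_+$, $v=\chi^4h$ and $m=\max v\ge h(x)$. We may assume $m>0$. The Lipschitz constant of $v$ is at most $C/R$, so $V=\{v>m/2\}$ has measure $|V|\ge c(mR)^3$. Where $v>0$, the product rule and Lemma \ref{lem:E} give
\begin{equation}\label{eq:cut}
|\curl(vE)|\le|F|+\frac{4v}{R}\frac{|E|}{\chi},\qquad
\frac{|E|}{\chi}\le C\Big(\frac{\delta^{1/2}}{v}\Big)^{1/4}.
\end{equation}
The curl of a compactly supported field has integral zero. Integrating the $e$-component of \eqref{eq:trunc} with $t=m/2$, we therefore find
\[
\frac{m\gamma}{2}|V|\le\int_V|\curl(vE)|\le C\delta|V|^{1/2}+\frac{Cm}{R}\Big(\frac{\delta^{1/2}}{m}\Big)^{1/4}|V|.
\]
If the last term is at least half of the left-hand side, then $m\le C(\gamma R)^{-4}\delta^{1/2}$. Otherwise $m\gamma(mR)^{3/2}\le C\delta$. Since $\gamma$, $R$ and $\delta$ are bounded above, either inequality proves the lemma.
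\end{proof}

\begin{proposition}\label{prop:Lq}
Let Assumption \ref{as:loc} hold, and suppose that $G\cdot e\ge\gamma>0$ in $B_3$ for a constant unit vector $e$. Then, for $1<q\le\infty$ and $\alpha_q$ as in \eqref{eq:alpha},
\[
\|h\|_{L^q(B_1)}\le C(\gamma,q)\,\delta^{\alpha_q},\qquad
\|h\|_{L^1(B_1)}\le C(\gamma)\,\delta\log^2(3+1/\delta).
\]
\end{proposition}
\begin{proof}
Let $\chi(y)=(1-|y-x_0|/(2R_0))_+$ and $v=\chi^4h$, so that $h\le16v$ in $B_1$. Lemma \ref{lem:G} with $R=R_0$ gives $\|v\|_{L^\infty}\le C\delta^{2/5}$, which settles $q=\infty$.

For $1<q<\infty$, integrate the $e$-component of \eqref{eq:power}. The inequalities \eqref{eq:cut} hold with $R=2R_0$, so
\[
\gamma(q-1)\int v^q\le q\int v^{q-1}|F|+Cq\int v^q\frac{|E|}{\chi}.
\]
With $p=q/(q-1)$, Young's inequality yields
\begin{equation}\label{eq:q}
\int v^q\le Cp\int v^{q-1}|F|+Cp^2\int v^q\frac{|E|^2}{\chi^2},
\end{equation}
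where $C$ is independent of $q$. We also have
\begin{equation}\label{eq:wv}
\int v\frac{|E|^2}{\chi^2}\le\int_{B_4}h|E|^2\le C\delta.
\end{equation}

First take $a=\log(3+1/\delta)$ and $q=1+1/a<2$. Since $v\le C$, the last two inequalities give $\int v^q\le Ca^2\delta$. The $L^1$ estimate follows from $v\le\delta+\delta^{-1/a}v^q\le\delta+3v^q$.

Now fix $q$, and let constants depend on it. By \eqref{eq:cut}, if $N$ is a large constant, the contribution of $\{v>N\delta^{1/2}\}$ to the last term of \eqref{eq:q} is at most $\frac12\int v^q$. On the remaining set we use \eqref{eq:wv}. This gives
\[
\int v^q\le C\int v^{q-1}|F|+C\delta^{(q+1)/2}.
\]
If $q\le2$, then $\int v^{q-1}|F|\le C\delta\|v\|_{L^q}^{q-1}$, and hence $\int v^q\le C\delta^q+C\delta^{(q+1)/2}\le C\delta^{(q+1)/2}$. If $q\ge2$, then $\int v^{q-1}|F|\le C\delta\|v\|_{L^\infty}^{q/2-1}(\int v^q)^{1/2}$, and hence
\[
\int v^q\le C\delta^2\|v\|_{L^\infty}^{q-2}+C\delta^{(q+1)/2}\le C\delta^{(2q+6)/5}+C\delta^{(q+1)/2}.
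\]
The smaller of these two exponents is $q\alpha_q$.
\end{proof}

\subsection{Stability where the field of the coil does not vanish}

The next assumption is satisfied by every compact subset of $\Omega$.

\begin{assumption}\label{as:K}
The set $K\subset\overline\Omega$ is compact. Near each point of $K\cap\partial\Omega$, if there are any, $\partial\Omega$ is smooth and $G_L\cdot\nu\ne0$.
\end{assumption}

Let us check that the local estimates apply to \eqref{eq:not}. Since $\div C_L=0$, the potential in $E=C_L-\nabla w$ solves
\[
\Delta w=\nabla\log\sigma_1\cdot E\ \text{ in }\Omega,\qquad \partial_\nu w=C_L\cdot\nu\ \text{ on }\partial\Omega.
\]
Apply local $W^{2,p}$ regularity for the Laplacian \cite{ADN}, first with $p=2$ and then, using $H^1\subset L^6$, with $p=6$. It bounds $E$ in $W^{1,6}\subset C^{0,1/2}$, locally in $\Omega$ and up to smooth parts of $\partial\Omega$. By Proposition \ref{prop:basic}, Assumption \ref{as:loc} therefore holds whenever $\overline{B_4}\subset\Omega$.

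\begin{theorem}\label{thm:Lq}
Let $K$ satisfy Assumption \ref{as:K} and $M(K)=0$. For all $\sigma_1,\sigma_2\in\Sigma(\lambda,\Lambda)$,
\begin{align}
\|\sigma_1-\sigma_2\|_{L^q(K)}&\le C(q)\,\delta^{\alpha_q},\qquad 1<q\le\infty,\label{eq:Lq}\\
\|\sigma_1-\sigma_2\|_{L^1(K)}&\le C\delta\log^2(3+1/\delta).\label{eq:L1}
\end{align}
\end{theorem}
\begin{proof}
By compactness, it suffices to prove the estimates in a neighborhood in $\overline\Omega$ of each $x_0\in K$, chosen independently of $\sigma_1,\sigma_2$. For $x_0\in\Omega$, apply Proposition \ref{prop:Lq} with $e=G(x_0)/|G(x_0)|$ and $R_0$ small.

For $x_0\in\partial\Omega$, let $P(y_1,y_2)$ parametrize $\partial\Omega$ near $x_0=P(0)$, and let $\Theta(y)=P-y_3\nu(P)$. For small $y$ with $y_3\ge0$, set $\tilde h=h\circ\Theta$ and $\tilde E_j=(E\circ\Theta)\cdot\partial_j\Theta$. Then
\[
\curl\tilde E=\det(D\Theta)(D\Theta)^{-1}(G\circ\Theta),\qquad
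\curl(\tilde h\tilde E)=\det(D\Theta)(D\Theta)^{-1}(F\circ\Theta).
\]
Extend $\tilde h,\tilde E_1,\tilde E_2$ evenly and $\tilde E_3$ oddly in $y_3$. The condition $E\cdot\nu=0$ means that $\tilde E_3=0$ on $\{y_3=0\}$. Hence the extended $\tilde E$ is in $W^{1,6}$, and neither curl has a singular part on this plane. Thus $\tilde h,\tilde E$ satisfy Assumption \ref{as:loc} in a ball about the origin. The third component of $\curl\tilde E$ is even in $y_3$ and equals $(G\circ\Theta)\cdot(\partial_1\Theta\times\partial_2\Theta)$ for $y_3\ge0$. It is nonzero at the origin, so Proposition \ref{prop:Lq} applies with $e=\pm e_3$.
\end{proof}

\subsection{H\"older stability for an arbitrary coil}

At zeros of $G$ we use the \L ojasiewicz gradient inequality \cite{Loj} in the following form: if $\varphi$ is real-analytic near $x_0$ and $\varphi(x_0)=0$, then $|\varphi|\le C|\nabla\varphi|^{1+\vartheta}$ near $x_0$ for some $C,\vartheta>0$.

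\begin{theorem}\label{thm:main}
Let $K$ be a compact subset of $\Omega$, or more generally a set satisfying Assumption \ref{as:K}, and let $M=M(K)$. There is a constant $C=C(\lambda,\Lambda,\Omega,K,L)$ such that, for all $\sigma_1,\sigma_2\in\Sigma(\lambda,\Lambda)$,
\begin{equation}\label{eq:main}
\max_K|\sigma_1-\sigma_2|\le C\,\|{\cal F}_L(\sigma_1)-{\cal F}_L(\sigma_2)\|_{\Hc}^{2/(2M+5)}.
\end{equation}
\end{theorem}
\begin{proof}
Again we work near a point $x_0\in K$. If $G(x_0)\ne0$, Theorem \ref{thm:Lq} applies near $x_0$. Suppose therefore that $G(x_0)=0$, so that $x_0\in\Omega$ and $M\ge1$. Choose $R_0$ so small that $\overline{B_4}\subset\Omega$, $M(\overline{B_4})\le M$, and
\[
G=\nabla\varphi,\qquad |\varphi|\le C|G|^{1+\vartheta}\qquad\text{in }B_4.
\]
At each $y\in B_2$ with $G(y)\ne0$, Lemma \ref{lem:G} applies with $\gamma=|G(y)|/2$ and $R=c|G(y)|$. Hence
\begin{equation}\label{eq:hG}
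h|G|^8\le C\delta^{2/5}\quad\text{in }B_2.
\end{equation}

Let $x\in B_1$ with $h(x)>0$, and put $t=\min\{h(x)/2,t_0\}$, where $t_0\le1$ is a small constant to be chosen. Since $h$ is bounded, it suffices to prove $t^{2M+5}\le C\delta^2$. This is clear if $\delta\ge t^{7/2}$, so assume $\delta<t^{7/2}$.

Let $V=\{h>t\}\cap B_2$ and $\chi(y)=(1-|y-x_0|/(2R_0))_+$. By \eqref{eq:hG}, $|G|\le Ct^{1/20}$ in $V$. Therefore
\[
|\varphi||\nabla\chi|\le b|G|\ \text{ in }V,\qquad b=Ct^{\vartheta/20}.
\]
Fix an integer $k$ with $k\vartheta/10\ge2M+4$. By \eqref{eq:trunc}, the field $\mathbf 1_{\{h>t\}}(F-tG)$ is a curl, so
\[
\int_V(F-tG)\cdot\nabla(\chi^{2k}\varphi)=0.
\]
For $I=\int_V\chi^{2k}|G|^2$, this gives
\[
tI\le\int_V(\chi^{2k}+2kb\chi^{2k-1})|F||G|+t\int_V2kb\chi^{2k-1}|G|^2.
\]
The first term on the right is at most $C\delta I^{1/2}$. In the second we use $2kb\chi^{2k-1}\le\frac12\chi^{2k}+(4kb)^{2k}$, which follows by considering the cases $\chi\ge4kb$ and $\chi<4kb$. We obtain
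\[
I\le C\delta^2t^{-2}+Cb^{2k}\le C\delta^2t^{-2}+Ct^{2M+4}.
\]
On the other hand, $V$ contains a ball $B(x,ct)$ on which $\chi\ge1/4$. Thus $I\ge ct^{2M+3}$ by \eqref{eq:lowG}. None of these constants depends on $t_0$. For $t_0$ small, the term $Ct^{2M+4}$ is absorbed, and $t^{2M+5}\le C\delta^2$.
\end{proof}

\begin{remark}\label{rem:global}
At the remaining boundary points, the exponent of \cite{QZ} is still valid: with $M=M(\overline\Omega)$,
\[
\max_{\overline\Omega}|\sigma_1-\sigma_2|\le C\delta^{1/(2M+6)}.
\]
To see this, let $m=\max_{\overline\Omega}h$. The cone condition provides a ball $B(y,2r)\subset\Omega$, with $r=cm$, on which $h\ge m/2$. Take a cut-off function $\chi$ supported in this ball, with $\chi=1$ in $B(y,r)$ and $|\nabla\chi|\le2/r$. Since $\curl G=0$, we have $\int\chi^2|G|^2=2\int\chi E\cdot(\nabla\chi\times G)$. By \eqref{eq:lowG} and \eqref{eq:basic},
\[
cr^{2M+3}\le\int\chi^2|G|^2\le\frac{16}{r^2}\int_{B(y,2r)}|E|^2\le\frac{C\delta}{r^2m}.
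\]
\end{remark}

\section{Optimality of the stability estimates}\label{sec:opt}

In the examples below we choose $\sigma_1$ and a smooth function $h$ with $0\le h\le1/2$, and we set $\sigma_2=\sigma_1/(1-h)$. This agrees with \eqref{eq:not}. By Proposition \ref{prop:basic}, $\delta$ is then comparable to $\|\curl(hE)\|_{L^2(\Omega)}$, so there is no need to compute $J_2$.

\subsection{Perturbations concentrated at a point}

\begin{lemma}\label{lem:bump}
Let $\sigma_1\equiv1$. Suppose that $|E|\le C|x-x_0|^{M+1}$ and $|G|\le C|x-x_0|^M$ near an interior point $x_0$ of $K$. If $1\le q\le\infty$ and $\|\sigma_1-\sigma_2\|_{L^q(K)}\le C\delta^\alpha$ for all smooth $\sigma_2\in\Sigma(\lambda,\Lambda)$, then $\alpha\le(2+6/q)/(2M+5)$.
\end{lemma}
\begin{proof}
Take $h(x)=rH((x-x_0)/r)$, where $H\in C_c^\infty(B(0,1))$ is nonnegative, nonzero and small in $C^1$. Then $\sigma_2\in\Sigma(\lambda,\Lambda)$ for small $r$, and $F=\nabla h\times E+hG=O(r^{M+1})$. Hence $\delta\le Cr^{M+5/2}$, whereas $\|h\|_{L^q(K)}=cr^{1+3/q}$. Let $r\to0$.
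\end{proof}

\begin{theorem}\label{thm:point}
Let $\Omega$ be a ball, let $L$ be any coil, and let $M$ be the vanishing order of $G_L$ at the center. If $K$ is a small concentric closed ball, then $M(K)=M$ and the exponent in \eqref{eq:main} cannot be increased. Every integer $M\ge0$ occurs for some smooth coil.
\end{theorem}
\begin{proof}
Upper semicontinuity of the vanishing order gives $M(K)=M$. Place the center at the origin and set
\[
E(x)=\int_0^1 s\,G(sx)\times x\,ds.
\]
Since $\div G=0$, we have $\curl E=G$. Since $\curl G=0$, we have $\div E=0$. Moreover $E\cdot x=0$. Thus $E$ solves \eqref{eq:E} with $\sigma\equiv1$. As $E=O(|x|^{M+1})$, Lemma \ref{lem:bump} proves the first assertion.

To realize a given $M$, take $\Omega=B(0,1/2)$ and $L=\partial D$, where $D$ is a domain on the unit sphere. By Stokes' theorem, $G$ is the gradient of the double layer potential
\[
\varphi(x)=\frac{\mu}{4\pi}\int_D\partial_{n_y}\frac1{|y-x|}\,dS_y
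=-\frac{\mu}{4\pi}\sum_{l\ge0}(l+1)|x|^l\int_DP_l\Big(\frac{x\cdot y}{|x|}\Big)\,dS_y,
\]
where $P_l$ are the Legendre polynomials. We therefore need the spherical harmonic components of $\mathbf 1_D$ to vanish in degrees $1,\dots,M$ but not in degree $M+1$.

Use the height $z$ and longitude $\theta$ on the sphere, and fix an integer $N>M+1$. Let $p$ equal $0$ on $[-1,-a]$ and $1$ on $[a,1]$. On $(-a,a)$ let it be smooth with values in $(0,1)$, equal to $\sqrt{z+a}$ near $-a$ and to $1-\sqrt{a-z}$ near $a$. Then
\[
D=\{z>a\}\cup\{\dist(N\theta,2\pi\mathbb Z)<\pi p(z)\}
\]
is a cap with $N$ teeth, bounded by a smooth simple closed curve. By rotational symmetry, $\mathbf 1_D$ has only zonal components in degrees below $N$, and $\int_DP_l(z)\,dS=2\pi\int_{-1}^1pP_l\,dz$. Choose $p=1/2$ on $[-a',a']$, where $a'<a<1$. For $1\le l\le M+1$, these integrals are then $O(1-a')$. The $P_l$ are linearly independent on $(-\frac12,\frac12)$. Hence, for $a'$ close to $1$, a small smooth change of $p$ supported in that interval makes the first $M$ integrals zero and the last one nonzero.
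\end{proof}

\subsection{Perturbations concentrated near a surface}

For $q<7$, the worst perturbations are thin sheets. We construct them for conductivities whose current almost vanishes on a piece of surface.

Use cylindrical coordinates $(\varrho,\theta,z)$ with $-\pi<\theta\le\pi$, and let $L$ be the circle $\{\varrho=1,\ z=0\}$, oriented clockwise. Then $C_L=\psi\nabla\theta$, where
\[
\psi(\varrho,z)=\frac{\mu\varrho}{4\pi}\int_0^{2\pi}\frac{\cos t\,dt}{(\varrho^2+1-2\varrho\cos t+z^2)^{1/2}}>0\qquad\text{for }\varrho,z>0.
\]
In $\{z>0\}$ we have $G=\nabla\psi\times\nabla\theta=\nabla\varphi$ for a function $\varphi(\varrho,z)$, and $G\ne0$ by Example \ref{ex:star}. The gradients of $\psi,\theta,\varphi$ are mutually orthogonal, with lengths $\varrho|G|$, $1/\varrho$ and $|G|$. These functions are thus local coordinates away from the axis, and
\begin{equation}\label{eq:div}
\div(a\nabla\psi+b\nabla\theta)=|G|^2\Big[\partial_\psi(\varrho^2a)+\partial_\theta\Big(\frac{b}{\varrho^2|G|^2}\Big)\Big].
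\end{equation}

Take a small coordinate rectangle $[\psi_0,\psi_4]\times[\varphi_0,\varphi_1]$ in the quadrant $\{\varrho,z>0\}$, and fix $\psi_0<\psi_1<\psi_2<\psi_3<\psi_4$. Round off the two corners on the side $\psi=\psi_0$, without changing the part where $\psi\ge\psi_1$. Continue the rectangle smoothly from the side $\psi=\psi_4$ by a channel in the quadrant that does not meet the rectangle again and reaches the axis as a horizontal strip. Rotating this region about the axis gives a smooth domain $\Omega$ that is diffeomorphic to a ball, with $\overline\Omega\subset\{z>0\}$. Let $\Omega_0$ be the part generated by the rounded rectangle.

Choose $\kappa\in C_c^\infty((\psi_1,\psi_4))$ with $0\le\kappa\le1$ and $\kappa=1$ on $[\psi_2,\psi_3]$. For $0\le\eta\le\psi_0/2$, set
\[
g(\psi)=\kappa(\psi)(\psi-\eta),\qquad f(\psi)=\psi-g(\psi)=(1-\kappa)\psi+\kappa\eta.
\]
Then $\eta\le f\le\psi_4$, and $f=\eta$ on $[\psi_2,\psi_3]$. Constants below do not depend on $\eta$.

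\begin{lemma}\label{lem:sigma}
There are positive functions $\sigma_\eta\in C^\infty(\overline\Omega)$, with $\sigma_\eta$ and $1/\sigma_\eta$ bounded in $C^1(\overline\Omega)$ uniformly in $\eta$, such that
\begin{equation}\label{eq:Eeta}
E_{\sigma_\eta}=f\nabla\theta-\theta(1-f')\nabla\psi\qquad\text{in }\Omega_0\cap\{|\theta|\le1/2\}.
\end{equation}
\end{lemma}
\begin{proof}
We prescribe the field first. Let $\zeta\in C^\infty(\R)$ be nonincreasing, with $\zeta(s)=1$ for $s\le1/4$ and $\zeta(s)=0$ for $s\ge1$. Set $w=\theta g(\psi)\zeta(\theta^2)$ in $\Omega_0$ and $w=0$ elsewhere. The field $E=C_L-\nabla w$ is smooth and has curl $G$. With $s=\theta^2$, in $\Omega_0$ it reads
\[
E=-\theta g'\zeta\,\nabla\psi+\beta\,\nabla\theta,\qquad
\beta(\psi,s)=\psi-g(\psi)\big(\zeta(s)+2s\zeta'(s)\big),
\]
which agrees with \eqref{eq:Eeta} for $|\theta|\le1/2$. Where $\partial\Omega$ meets the support of $w$, its normal is parallel to $\nabla\varphi$. Elsewhere $E=C_L$ is azimuthal. Thus $E\cdot\nu=0$ on all of $\partial\Omega$.

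It remains to solve $\div(\sigma E)=0$. In $\Omega_0$ we seek $\sigma=S(\psi,\theta^2,\varphi)$. By \eqref{eq:div}, it suffices that
\begin{equation}\label{eq:S}
\partial_\psi(SY_1)+\partial_s(SY_2)=0,\qquad
Y=(Y_1,Y_2)=\Big(-\varrho^2g'\zeta,\ \frac{2\beta}{\varrho^2|G|^2}\Big).
\end{equation}
We regard $Y$ as a field on the half-strip $\psi_0\le\psi\le\psi_4$, $s\ge0$. It depends smoothly on the parameters $(\varphi,\eta)$, which range over a compact set. We have $Y_1=0$ near $\psi=\psi_0$ and $\psi=\psi_4$, and $Y_2\ge0$ because $\beta\ge\psi-g\zeta\ge0$. So the forward flow $\Phi_t$ of $Y$ preserves the half-strip.

If $Y_2=0$ at a point, then $\eta=0$ and $\kappa=\zeta=1$ there. At such a point $\kappa'=0$, hence $g'=1$ and $Y_1=-\varrho^2<0$. By compactness, there are $a,c>0$ such that $Y_2-aY_1\ge c$ for $0\le s\le1$ and all values of the parameters. Thus $s-a\psi$ increases at rate at least $c$ as long as $s\le1$. Every orbit therefore enters $\{s\ge1\}$ before a fixed time $t_*$, and stays there.

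The function $d=\partial_\psi Y_1+\partial_sY_2$ vanishes for $s\ge1$. Define
\[
S=\exp\int_0^{t_*}d\circ\Phi_t\,dt.
\]
The derivative of $\log S$ along $Y$ is $d\circ\Phi_{t_*}-d=-d$, which is \eqref{eq:S}. The function $S$ is positive and smooth in all variables, including $\eta\in[0,\psi_0/2]$. It equals $1$ for $s\ge1$. It also equals $1$ for $\psi$ outside the support of $\kappa$, where $Y_1=d=0$. Extending $S(\psi,\theta^2,\varphi)$ by $1$ outside $\Omega_0$ gives the required $\sigma_\eta$.
\end{proof}

Fix a nondegenerate closed interval $I\subset(\varphi_0,\varphi_1)$, and let $K_0=\Omega_0\cap\{\psi_1\le\psi\le\psi_3,\ \varphi\in I\}$. Let $K$ be the union of $K_0$ and a closed ball in $\Omega$ centered on the axis. Then $K$ is a compact subset of $\Omega$ and $M(K)=0$.

\begin{theorem}\label{thm:sheet}
For this circular coil and these sets $\Omega$ and $K$, there are $\lambda,\Lambda$ such that:
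\begin{enumerate}
\item for every $q\in(1,\infty]$, the estimate \eqref{eq:Lq} fails if $\alpha_q$ is replaced by a larger number;
\item there is a sequence of pairs of smooth conductivities in $\Sigma(\lambda,\Lambda)$ for which $\delta\to0$ and
\[
\|\sigma_1-\sigma_2\|_{L^1(K_0)}\ge c\,\delta\log(1/\delta).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For $\sigma_1\equiv1$ we have $E=C_L$, which vanishes on the axis. Lemma \ref{lem:bump} then proves the first assertion for $q\ge7$.

For the rest, take $\sigma_1=\sigma_\eta$ with small $\eta>0$. In $\Omega_0\cap\{0<\theta\le1/2\}$, define
\[
u=\tau(\psi)-\log(f\theta),\qquad \tau(\psi)=\int_{\psi_2}^\psi\frac{dt}{f(t)}.
\]
By \eqref{eq:Eeta}, $E=-f\theta\,\nabla u$. Put
\[
T=\frac{\psi_3-\psi_2}{3\eta},\qquad \theta_*=\exp(\tau(\psi_0)-2T),\qquad \varepsilon=\eta^2\theta_*^2.
\]
Since $-C/\eta\le\tau(\psi_0)\le0$, we have
\begin{equation}\label{eq:star}
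c/\eta\le\log(1/\theta_*)\le C/\eta.
\end{equation}
Choose smooth functions $\xi,\omega$ with values in $[0,1]$ as follows. The function $\xi$ is supported in $[T,2T]$, equals $1$ on $[T+1,2T-1]$, and satisfies $|\xi'|\le2$. The function $\omega$ is independent of $\eta$, equals $1$ for $\theta\le1/4$, and vanishes for $\theta\ge1/2$. Set
\[
h=\frac{\varepsilon\,\omega(\theta)\,\xi(u)}{f\theta}\quad\text{in }\Omega_0\cap\{0<\theta\le1/2\},\qquad h=0\quad\text{elsewhere}.
\]

For $\psi\ge\psi_3$ we have $u\ge3T-C>2T$, so $h$ vanishes there. Where $h\ne0$, the inequality $u\le2T$ gives $\theta\ge\theta_*/\psi_4$. Hence $h\in C^\infty(\overline\Omega)$. Using $f\ge\eta$ and $|\nabla u|\le C(\eta^{-1}+\theta^{-1})$, we find
\[
0\le h\le\frac{C\varepsilon}{\eta\theta_*}=C\eta\theta_*,\qquad
|\nabla h|\le\frac{C\varepsilon}{\eta^2\theta_*^2}=C.
\]
Thus $\sigma_1$ and $\sigma_2=\sigma_1/(1-h)$ lie in a fixed class $\Sigma(\lambda,\Lambda)$. The field $\xi(u)\nabla u$ is a gradient and $hE=-\varepsilon\omega\xi(u)\nabla u$, so
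\[
F=-\varepsilon\,\omega'(\theta)\,\xi(u)\,\frac{1-f'}{f}\,\nabla\theta\times\nabla\psi.
\]
By Proposition \ref{prop:basic},
\begin{equation}\label{eq:dsheet}
\delta\le C\varepsilon/\eta=C\eta\theta_*^2.
\end{equation}

We now bound $h$ from below. On a fixed interval $\psi_0\le\psi\le\psi_1+c$ we have $f=\psi$, and therefore $u=2T-\log(\psi_0\theta/\theta_*)$. There $h=\varepsilon/(\psi\theta)$ whenever $3\theta_*\le\psi_0\theta\le4\theta_*$. Consequently
\[
\|h\|_{L^q(K_0)}\ge c\,\eta^2\theta_*^{1+1/q}.
\]
If $2\alpha>1+1/q$, then \eqref{eq:star} and \eqref{eq:dsheet} show that $\|h\|_{L^q(K_0)}/\delta^\alpha\to\infty$ as $\eta\to0$. This proves the first assertion for $q\le7$.

Finally, on the first sixth of $[\psi_2,\psi_3]$ we have $f=\eta$ and $0\le\tau\le T/2$. There $h=\varepsilon/(\eta\theta)$ whenever $T+1\le-\log(\eta\theta)\le3T/2-1$. Integration in $\theta$ gives
\[
\|h\|_{L^1(K_0)}\ge c\,\frac{\varepsilon}{\eta}\,T\ge c\,\frac{\varepsilon}{\eta}\log\frac{\eta}{\varepsilon},
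\]
where the second inequality uses \eqref{eq:star}. Since $t\log(1/t)$ is increasing near $0$, the second assertion follows from \eqref{eq:dsheet}.
\end{proof}

\begin{remark}
In $\Omega_0$, the quantity $|C_L|=\psi/\varrho$ is bounded below. With $\Omega_0$ as the region of interest, the example thus meets every hypothesis of the Lipschitz estimate \cite[Corollary 4.11]{QZ} except the smallness condition. That condition therefore cannot be omitted.
\end{remark}

\section{Concluding remarks}\label{sec:con}

For Lipschitz conductivities and a single coil, the optimal interior exponent in $L^\infty$ is $2/(2M+5)$. Where the field of the coil does not vanish, the optimal exponent in $L^q$ is $\alpha_q$, and in $L^1$ every exponent below $1$ is valid while the exponent $1$ is not. Optimality refers to the class of configurations covered by the theorems; a particular domain or conductivity may behave better. The change at $q=7$ separates errors concentrated at a zero of the current from errors spread along a surface orthogonal to it.

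Two questions are left open. The exact modulus of continuity in $L^1$ lies between $\delta\log(1/\delta)$ and $\delta\log^2(1/\delta)$, and we have not determined it. At boundary points where $G_L$ is tangential or $\partial\Omega$ is not smooth, we have only the estimate of Remark \ref{rem:global}, which we do not claim to be optimal.

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg.
Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I.
\emph{Comm. Pure Appl. Math.}, 12:623--727, 1959.

\bibitem{AC} G.~S. Alberti and Y.~Capdeboscq.
\emph{Lectures on Elliptic Methods for Hybrid Inverse Problems}.
Soci\'et\'e Math\'ematique de France, Paris, 2018.

\bibitem{Alessandrini} G.~Alessandrini.
An identification problem for an elliptic equation in two variables.
\emph{Ann. Mat. Pura Appl.}, 145:265--295, 1986.

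\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge and V.~Girault.
Vector potentials in three-dimensional non-smooth domains.
\emph{Math. Methods Appl. Sci.}, 21(9):823--864, 1998.

\bibitem{Bonito} A.~Bonito, A.~Cohen, R.~DeVore, G.~Petrova and G.~Welper.
Diffusion coefficients estimation for elliptic partial differential equations.
\emph{SIAM J. Math. Anal.}, 49(2):1570--1592, 2017.

\bibitem{CT} M.~Choulli and F.~Triki.
H\"older stability for an inverse medium problem with internal data.
\emph{Res. Math. Sci.}, 6(1):9, 2019.

\bibitem{Kunyansky} L.~Kunyansky.
A mathematical model and inversion procedure for magneto-acousto-electric tomography.
\emph{Inverse Problems}, 28(3):035002, 2012.

\bibitem{Loj} S.~\L ojasiewicz.
\emph{Ensembles semi-analytiques}. IH\'ES lecture notes, 1965.

\bibitem{QS} L.~Qiu and F.~Santosa.
Analysis of the magnetoacoustic tomography with magnetic induction.
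\emph{SIAM J. Imaging Sci.}, 8(3):2070--2086, 2015.

\bibitem{QZ} L.~Qiu and S.~Zheng.
Magneto-acousto-electric tomography with magnetic field measurements: modeling, inversion and stability.
arXiv:2603.01510, 2026.

\bibitem{Richter} G.~R. Richter.
An inverse problem for the steady state diffusion equation.
\emph{SIAM J. Appl. Math.}, 41(2):210--221, 1981.

\bibitem{Simon} L.~Simon.
\emph{Lectures on Geometric Measure Theory}.
Australian National University, Canberra, 1983.

\bibitem{Zengin} R.~Zengin and N.~G. Gen\c{c}er.
Lorentz force electrical impedance tomography using magnetic field measurements.
\emph{Phys. Med. Biol.}, 61(16):5887--5905, 2016.

\end{thebibliography}
\end{document}
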